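\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathfrak G}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bm}{{\bar m}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[Algebraic equations for solutions of the qKZ equation]
{A short proof of the algebraic equations for hypergeometric solutions of the qKZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko proved that, at a resonance step, the hypergeometric solutions of the rational $sl(2)$ qKZ equation are sections of the subbundle of quantized conformal blocks. We give a simpler proof of this theorem in the same generality. The operator defining the subbundle acts on the integrand as a twisted commutator, and the hypergeometric integral is a twisted trace. The algebra involved reduces to dividing a quadratic polynomial by a linear one and to two polynomial identities in two variables.
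\end{abstract}

\maketitle

\section{Introduction}

In a Wess-Zumino-Witten model on the Riemann sphere, the conformal blocks form a vector bundle over the space of marked points $z_1,\dots,z_n$. For $sl(2)$, a fiber consists of the singular vectors of a given weight in a tensor product of irreducible modules which are killed by a certain power of the operator $\sum_j z_je^{(j)}$. The Knizhnik-Zamolodchikov (KZ) equation has solutions given by hypergeometric integrals, see \cite{SV}. In \cite{FSV} these solutions were shown to be conformal blocks. The reason is that the required power of the operator turns the integrand into an exact form.

The quantized KZ (qKZ) equation of \cite{FR} is a difference analogue of the KZ equation, with step $p$. Its hypergeometric solutions were constructed in \cite{TV} for Verma modules and in \cite{MV1} for irreducible modules $L_{\la_1},\dots,L_{\la_n}$. In \cite{MV2} the operator $\sum_j z_je^{(j)}$ was deformed to an operator $e(z)$. If
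\begin{equation}\label{res}
2(\la_1+\ldots+\la_n)-2l+p+k+1=0
\end{equation}
for some $k\in\N$, then the quantized conformal blocks of weight $\la_1+\ldots+\la_n-l$ are the singular vectors of that weight killed by $e(z)^k$. For later work on these spaces see \cite{RTVZ}.

The main theorem of \cite{MV3} (Theorem 6 there) says that the values of all hypergeometric solutions are quantized conformal blocks. Its proof, the only earlier one known to us, rests on Lemma 7 of that paper. The lemma expands a $k$-fold iterated difference derivative into a binomial sum of weight functions. For $k=1$ it is derived from a series of identities between sums over the symmetric group, and the induction on $k$ is left to the reader.

In this paper we prove the theorem without iterated derivatives and without those identities. We drop the symmetrization from the weight functions and compute modulo the functions $(t_a-t_{a+1}-1)S$ with $S$ symmetric in $t_a,t_{a+1}$, whose integrals vanish. Let $*$ denote the tensor product of functions, and set
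\[
D_xF=F*(tu)-(t+x)*F,\qquad u(t)=\prod_{j=1}^n\frac{t-z_j+\la_j}{t-z_j-\la_j},\qquad \nu=2\sum_{j=1}^n\la_j-2l.
\]
The proof has three steps.
\begin{enumerate}
\item[(a)] On the integrand, $e(z)^k$ acts as $D_{\nu+2}D_{\nu+4}\cdots D_{\nu+2k}$.
\item[(b)] We have $D_xD_y=D_{y-1}D_{x+1}$. So the last factor can be moved to the front, where it becomes $D_{\nu+k+1}$.
\item[(c)] The integral of $D_{-p}F$ is zero for every $F$.
\end{enumerate}
Condition \eqref{res} is exactly the equality $\nu+k+1=-p$.

The plan of exhibiting an exact form comes from \cite{FSV} and \cite{MV3}, and step (a) for $k=1$ corresponds to the case $k=1$ of the lemma of \cite{MV3}. Step (b) is a form of the relation of the Jordan plane, which was used in \cite{MV2} to show that the qKZ connection preserves the quantized conformal blocks. Our product is an unsymmetrized version of the shuffle product, cf. \cite{FO}, \cite{TV}, and the two symmetries \eqref{exchange}, \eqref{cyclic} of the integrand are scalar analogues of the form factor axioms of \cite{S}.

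The only result we quote is the analytic continuation by which the solutions are defined, which is quoted in \cite{MV3} as well. The further theorems of \cite{MV3}, on the kernel and the surjectivity of the hypergeometric map, are not treated here.

Section~\ref{general} fixes notations, and Section~\ref{hypergeometric} describes the hypergeometric solutions. The theorem is stated and proved in Section~\ref{main}.

\section{Definitions and notations}\label{general}

\subsection{The $sl(2)$ modules}
We use generators of $sl(2)$ with $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$. For $\la\in\C^n$, set $\La=\la_1+\ldots+\la_n$. Let $V_{\la_j}$ be the Verma module generated by a vector $v_j$ of weight $\la_j$, and let $L_{\la_j}$ be its irreducible quotient. Set
\[
V=V_{\la_1}\otimes\ldots\otimes V_{\la_n},\qquad L=L_{\la_1}\otimes\ldots\otimes L_{\la_n},
\]
and let $\pr:V\to L$ be the projection. We write $L_l^{sing}$ for the space of vectors in $L$ of weight $\La-l$ killed by $e$.

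For $\bm\in\Z_{\ge0}^n$, set $|\bm|=m_1+\ldots+m_n$, and let $\bm+1_j$ be obtained from $\bm$ by adding $1$ to $m_j$. We identify the spaces $V$ for all $\la$ by means of the basis
\[
v_\bm=\frac{f^{m_1}v_1}{m_1!}\otimes\ldots\otimes\frac{f^{m_n}v_n}{m_n!}.
\]
The action in the $j$-th factor is given by $e^{(j)}v_{\bm+1_j}=(2\la_j-m_j)v_\bm$ and $h^{(j)}v_\bm=(\la_j-m_j)v_\bm$. An index $\bm$ is \emph{$\la$-admissible} if $\pr v_\bm\ne0$, that is, if $m_j\le2\la_j$ whenever $2\la_j\in\Z_{\ge0}$.

\subsection{The operator $e(z)$}
For $z\in\C^n$, the formula
\[
e(z)=\sum_{j=1}^n\Bigl(z_j+h^{(j)}+2\sum_{s>j}h^{(s)}\Bigr)e^{(j)}
\]
defines operators in $V$ and in $L$, intertwined by $\pr$. For $x\in\C$ and $\psi=\sum\psi_\bm v_\bm$, the coefficient of $v_\bm$ in $(e(z)+xe)\psi$ is
\begin{equation}\label{matrix}
\sum_{j=1}^n(2\la_j-m_j)(z_j+\la_j-m_j+d_j+x)\,\psi_{\bm+1_j},\qquad d_j=2\sum_{s>j}(\la_s-m_s).
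\end{equation}

\section{Hypergeometric solutions}\label{hypergeometric}

Fix $n,l\in\N$ and $p\in\C$ with $\Real p<0$. Set $\theta(x)=\sin(\pi x/p)$. This section follows \cite{TV}, \cite{MV1}, \cite{MV3}.

\subsection{Products and symmetrizations}
For functions $F$ and $G$ of $r$ and $s$ variables, set
\[
(F*G)(t_1,\dots,t_{r+s})=F(t_1,\dots,t_r)\,G(t_{r+1},\dots,t_{r+s}).
\]
Powers with respect to this associative product are denoted $g^{*m}$. The \emph{rational symmetrization} of a function of $l$ variables is
\[
\Sym^{rat}F=\frac1\Delta\sum_{\sigma\in\mathbb S^l}\operatorname{sgn}(\sigma)\,(\Delta F)(t_{\sigma(1)},\dots,t_{\sigma(l)}),\qquad\Delta=\prod_{a<b}(t_a-t_b+1).
\]
The \emph{trigonometric symmetrization} $\Sym^{trig}$ is given by the same formula with $\prod_{a<b}\theta(t_a-t_b+1)$ in place of $\Delta$. In \cite{MV3} these sums are written as $\sum_\sigma[F]^{rat}_\sigma$ and $\sum_\sigma[F]^{trig}_\sigma$.

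\subsection{Rational weight functions}
Introduce functions of one variable
\[
u_j(t)=\prod_{s=1}^j\frac{t-z_s+\la_s}{t-z_s-\la_s},\qquad w_j(t)=\frac{u_{j-1}(t)}{t-z_j-\la_j}.
\]
Then $u_0=1$, $u_n=u$, and
\begin{equation}\label{uw}
u_{j-1}=(t-z_j-\la_j)\,w_j,\qquad u_j=(t-z_j+\la_j)\,w_j.
\end{equation}
Set $\eta_\bm=w_1^{*m_1}*\ldots*w_n^{*m_n}$. The \emph{rational weight functions} are
\[
w_\bm=\frac{\Sym^{rat}\eta_\bm}{m_1!\cdots m_n!},\qquad|\bm|=l.
\]

{\bf Remark.} In the general formulas for the weight functions in \cite{MV3}, the product over $s<j$ is misprinted as a product over $s\le j$. We use the correct range, which appears in the example $l=1$ of that paper.

\subsection{Trigonometric weight functions}
Set
\[
Y_j(t)=\frac1{\theta(t-z_j-\la_j)}\prod_{s<j}\frac{\theta(t-z_s+\la_s)}{\theta(t-z_s-\la_s)},\qquad W_j(t)=e^{\pi i(z_j-t)/p}\,Y_j(t).
\]
The \emph{trigonometric weight functions} are
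\[
W_\bm=\prod_{j=1}^n\prod_{s=1}^{m_j}\frac{\theta(1)}{\theta(s)}\cdot\Sym^{trig}\bigl(W_1^{*m_1}*\ldots*W_n^{*m_n}\bigr),\qquad|\bm|=l.
\]
The apparent singularities in $p$ at $\theta(s)=0$ are removable. The \emph{singular} trigonometric weight functions are built in the same way from the $n-1$ functions $Y_j(t)/\theta(t-z_{j+1}-\la_{j+1})$. They carry additional factors independent of $t$, which play no role here, see Section 3.4 in \cite{MV3}.

Consider the sums $W=\sum a_\bm W_\bm$ whose coefficients are entire functions of $\la$ and of $e^{2\pi iz_1/p},\dots,e^{2\pi iz_n/p}$. The space $\G^{sing}$ consists of those sums which lie in the span of the singular weight functions for every $z,\la$. Given $\la^0\in\C^n$, a sum is \emph{$\la^0$-admissible} if it involves only $\la^0$-admissible indices.

All we need is that every $W\in\G^{sing}$ has the form
\begin{equation}\label{W}
W=Q(t_1,\dots,t_l)\prod_{a=1}^l\prod_{j=1}^n\frac1{\theta(t_a-z_j-\la_j)}\prod_{a<b}\frac{\theta(t_a-t_b)}{\theta(t_a-t_b+1)},
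\end{equation}
where $Q$ is a symmetric linear combination of the functions
\[
e^{\pi i(r_1t_1+\ldots+r_lt_l)/p},\qquad r_a\in\{2-n,4-n,\dots,n-2\},
\]
with coefficients entire in $z,\la$. Indeed, over the denominator $\prod_j\theta(t-z_j-\la_j)$, each of the $n-1$ functions above has a product of $n-2$ sines as its numerator, and the alternating sum in $\Sym^{trig}$ is divisible by $\prod_{a<b}\theta(t_a-t_b)$. The coefficients are entire because this is so for the numerator of each $W_\bm$. In particular, $\G^{sing}=0$ for $n=1$.

\subsection{Hypergeometric integrals}
The \emph{phase function} is
\[
\Phi=\prod_{a=1}^l\prod_{j=1}^n\frac{\Gamma((t_a-z_j+\la_j)/p)}{\Gamma((t_a-z_j-\la_j)/p)}\prod_{a<b}\frac{\Gamma((t_a-t_b-1)/p)}{\Gamma((t_a-t_b+1)/p)}.
\]
Let $W\in\G^{sing}$. If $\Real(z_j+\la_j)<0<\Real(z_j-\la_j)$ for all $j$, set
\begin{equation}\label{Psi}
\Psi_W(z,\la)=\sum_{|\bm|=l}\Bigl(\int_{(i\mathbb R)^l}\Phi\,W\,w_\bm\,d^lt\Bigr)f^{m_1}v_1\otimes\ldots\otimes f^{m_n}v_n\in V.
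\end{equation}

We call $(z,\la)$ \emph{regular} if the standing assumptions of \cite{MV3} hold. They say that none of the following numbers lies in $p\Z$, where $s$ denotes an integer:
\begin{itemize}
\item $1$, and $s$ for $1\le s\le l$, $s<2\max_j\Real\la_j$;
\item $2\la_j-s$ for $0\le s<l$, $s<2\Real\la_j$;
\item $z_j-z_{j'}\pm(\la_j+\la_{j'})+s$ for $j\ne j'$, $|s|<l$;
\item $s+1$ and $2\la_j-s$ for $0\le s<l$, whenever $2\la_j\notin\Z_{\ge0}$.
\end{itemize}

\begin{thm}\label{continuation}
(Theorem 5.8 in \cite{TV}; Section 4.1 in \cite{MV1}, the case $\mu=0$.) Let $W\in\G^{sing}$.

1. The function $\Psi_W$ extends to a single-valued meromorphic function of $(z,\la)\in\C^{2n}$.

2. If $(z^0,\la^0)$ is regular and $W$ is $\la^0$-admissible, then all coordinates of $\Psi_W$ are holomorphic at $(z^0,\la^0)$.
\end{thm}

For $\la$-admissible $W\in\G^{sing}$, the functions $\Psi_W^{\rm adm}(z,\la)=\pr\Psi_W(z,\la)$ are the \emph{hypergeometric solutions} of the qKZ equation with values in $L$. We will not use the equation itself.

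\section{The case of resonance}\label{main}

\subsection{The algebraic equations}
If \eqref{res} holds for some $k\in\N$, the \emph{space of quantized conformal blocks} is
\[
C(z)=\{\psi\in L_l^{sing}\mid e(z)^k\psi=0\}.
\]
Otherwise $C(z)=L_l^{sing}$.

\begin{thm}\label{Verma}
Let $W\in\G^{sing}$, and let $\Psi_W$ be holomorphic at $(z,\la)$. Then $e\Psi_W(z,\la)=0$. If \eqref{res} holds for some $k\in\N$, then also $e(z)^k\Psi_W(z,\la)=0$.
\end{thm}

\begin{corollary}\label{blocks}
(Theorem 6 in \cite{MV3}.) Let $(z,\la)$ be regular. Then $\Psi_W^{\rm adm}(z,\la)\in C(z)$ for every $\la$-admissible $W\in\G^{sing}$.
\end{corollary}

The Corollary is obtained from Theorems~\ref{continuation} and~\ref{Verma} by applying $\pr$. In the language of \cite{MV3}, the vectors $\Psi_W^{\rm adm}(z,\la)$ span the image of the hypergeometric map $s(z,\la)$, so this image lies in $C(z)$.

\medskip
{\bf Example.} Let $l=k=1$. The only coordinate of $e(z)\Psi_W$ is the integral of $\Phi W$ times
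\[
\sum_{j=1}^n2\la_j\Bigl(z_j+\la_j+2\sum_{s>j}\la_s\Bigr)w_j(t)=t\,u(t)-(t+2\La).
\]
The shift $t\mapsto t+p$ takes $(t-p)\Phi W$ to $tu\Phi W$. So for $2\La=-p$ the integrand is a total difference.

\medskip
The rest of the paper is the proof of Theorem~\ref{Verma}.

\subsection{The action of $e(z)$ on the integrand}
Fix $z,\la$. Let $R$ be the space of rational functions of $t$ whose finite poles are among the points $z_j+\la_j$. We regard $R^{\otimes r}$ as a space of functions of $t_1,\dots,t_r$, so that $T=\bigoplus_{r\ge0}R^{\otimes r}$ is an algebra under $*$. A polynomial in $t$ written as a factor of a $*$-product is always an element of $R$, even if it is constant.

Let $J\subset T$ be the two-sided ideal generated by the functions
\[
(t_1-t_2-1)\,S(t_1,t_2),\qquad S\in R^{\otimes2}\ \text{ symmetric}.
\]
We write $\equiv$ for congruence modulo $J$, or modulo $J\otimes V$. Set
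\[
\omega_r=\sum_{|\bm|=r}\eta_\bm\,v_\bm\in R^{\otimes r}\otimes V.
\]

\begin{lemma}\label{quadratic}
Let $g\in R$, and let $P$ be a polynomial of degree at most two. Then for all $m\ge0$,
\[
g^{*m}*\bigl(P(t)g\bigr)\equiv\bigl(P(t-m)g\bigr)*g^{*m}.
\]
\end{lemma}

\begin{proof}
It is enough to treat $m=1$ and iterate. If $P=c_2t^2+c_1t+c_0$, then the right side minus the left side is $g(t_1)g(t_2)$ times
\[
P(t_1-1)-P(t_2)=(t_1-t_2-1)\bigl(c_2(t_1+t_2-1)+c_1\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{commutator}
For $x\in\C$ and $r\ge0$,
\[
(e(z)+xe)\,\omega_{r+1}\equiv\omega_r*\bigl((t+x)u\bigr)-(t+x+2\La-2r)*\omega_r.
\]
\end{lemma}

\begin{proof}
Let $y\in\C$ and $P(t)=(t+y)(t-z_j+\la_j)$. Division with remainder gives
\[
P(t-m)=(t+y+2\la_j-2m)(t-z_j-\la_j)+(2\la_j-m)(z_j+\la_j-m+y).
\]
By \eqref{uw}, Lemma~\ref{quadratic} with $g=w_j$ reads
\begin{multline}\label{one site}
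w_j^{*m}*\bigl((t+y)u_j\bigr)-\bigl((t+y+2\la_j-2m)u_{j-1}\bigr)*w_j^{*m}\\
\equiv(2\la_j-m)(z_j+\la_j-m+y)\,w_j^{*(m+1)}.
\end{multline}
Fix $\bm$ with $|\bm|=r$. For $j=0,\dots,n$, let $d_j$ be as in \eqref{matrix}, and set
\[
X_j=w_1^{*m_1}*\ldots*w_j^{*m_j}*\bigl((t+d_j+x)u_j\bigr)*w_{j+1}^{*m_{j+1}}*\ldots*w_n^{*m_n}.
\]
Since $d_{j-1}=d_j+2\la_j-2m_j$, formula \eqref{one site} with $m=m_j$, $y=d_j+x$ gives
\[
X_j-X_{j-1}\equiv(2\la_j-m_j)(z_j+\la_j-m_j+d_j+x)\,\eta_{\bm+1_j}.
\]
Sum over $j=1,\dots,n$. By \eqref{matrix}, on the right we get the coefficient of $v_\bm$ in $(e(z)+xe)\omega_{r+1}$. On the left we get
\[
X_n-X_0=\eta_\bm*\bigl((t+x)u\bigr)-(t+x+2\La-2r)*\eta_\bm.\qedhere
\]
\end{proof}

As in the Introduction, let $D_xF=F*(tu)-(t+x)*F$ and $\nu=2\La-2l$. The operators $D_x$ preserve $J$. On $T\otimes V$ they act in the first factor, so they commute with $e(z)$.

\begin{lemma}\label{power}
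For $1\le k\le l$, there is $F\in R^{\otimes(l-1)}\otimes V$ such that $e(z)^k\omega_l\equiv D_{\nu+k+1}F$.
\end{lemma}

\begin{proof}
Lemma~\ref{commutator} with $x=0$, applied $k$ times, gives
\[
e(z)^k\omega_l\equiv D_{\nu+2}D_{\nu+4}\cdots D_{\nu+2k}\,\omega_{l-k}.
\]
For any $G\in T$ we have
\[
D_xD_yG=G*(tu)*(tu)-(2t+x+y)*G*(tu)+(t+x)*(t+y)*G.
\]
Replace $(x,y)$ by $(y-1,x+1)$. The first two terms do not change. The third does not change modulo $J$, because
\[
(t_1+x)(t_2+y)-(t_1+y-1)(t_2+x+1)=(y-x-1)(t_1-t_2-1).
\]
Hence $D_xD_y=D_{y-1}D_{x+1}$ on $T/J$. Moving $D_{\nu+2k}$ to the left through the other $k-1$ factors lowers its index to $\nu+k+1$.
\end{proof}

\subsection{The integral as a twisted trace}
Set $K=\Phi W$. By \eqref{W} and the reflection formula for the gamma function,
\[
K={\rm const}\cdot Q(t_1,\dots,t_l)\prod_a\alpha(t_a)\prod_{a<b}\beta(t_a-t_b),
\]
where
\begin{align*}
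\alpha(t)&=\prod_{j=1}^n\Gamma\Bigl(\frac{t-z_j+\la_j}p\Bigr)\Gamma\Bigl(1-\frac{t-z_j-\la_j}p\Bigr),\\
\beta(t)&=\theta(t)\,\Gamma\Bigl(\frac{t-1}p\Bigr)\Gamma\Bigl(1-\frac{t+1}p\Bigr).
\end{align*}
The relation $\Gamma(x+1)=x\Gamma(x)$ shows that $\beta(t)/(t+1)$ is odd, and hence so is $(t-1)\beta(t)$. Therefore $K/\Delta$ is skew-symmetric in $t_1,\dots,t_l$, and
\begin{equation}\label{exchange}
(t_a-t_{a+1}-1)\,K\quad\text{is skew-symmetric in }t_a,t_{a+1}.
\end{equation}
We also have $\beta(t+p)=\beta(-t)$ and $\alpha(t+p)=(-1)^nu(t)\alpha(t)$, while the shift of $t_1$ by $p$ multiplies $Q$ by $(-1)^n$. Therefore
\begin{equation}\label{cyclic}
K(t_1+p,t_2,\dots,t_l)=u(t_1)\,K(t_2,\dots,t_l,t_1).
\end{equation}

Formula \eqref{Psi} requires $\Real\la_j<0$ for all $j$, which is incompatible with \eqref{res} for $k\le l$. So we bend the contour, cf. Section 4.3 in \cite{MV3}. Fix $\varepsilon>0$ with $\varepsilon|\Imag p|<|\Real p|$. For $A\ge0$, set
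\[
\rho_A(t)=\Real t-\max(0,\,A-\varepsilon|\Imag t|).
\]
Then $\rho_A(t\pm1)=\rho_A(t)\pm1$, and $\rho_A(t+\tau p)$ is a decreasing function of $\tau\in\mathbb R$. Let $\gamma_A$ be the broken line $\rho_A=0$, oriented upwards, so that $\gamma_0=i\mathbb R$. Set
\[
U_A=\{(z,\la)\mid\rho_A(z_j+\la_j)<0<\rho_A(z_j-\la_j),\ j=1,\dots,n\}.
\]
In the coordinates $z_j\pm\la_j$ this open set is a product of plane domains, so it is connected.

Let $(z,\la)\in U_A$, $t,t'\in\gamma_A$ and $0\le\tau\le1$. We claim that
\begin{equation}\label{no poles}
\alpha\ \text{ has no pole at }\ t+\tau p,\qquad\beta\ \text{ has no pole at }\ t+\tau p-t'.
\end{equation}
Indeed, at a pole $t$ would equal one of the points
\begin{gather*}
z_j-\la_j-(N+\tau)p,\qquad z_j+\la_j+(N+1-\tau)p,\\
t'+1-(N+\tau)p,\qquad t'-1+(N+1-\tau)p,
\end{gather*}
with $N\in\Z_{\ge0}$. At these points $\rho_A$ is, respectively, positive, negative, at least $1$, and at most $-1$.

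By the Stirling formula, $\beta(t)$ and $e^{n\pi|\Imag(t/p)|}\alpha(t)$ grow at most polynomially in vertical strips, away from their poles. The exponents in $Q$ satisfy $|r_a|\le n-2$, and $\Real p\ne0$. Hence $K$ decays exponentially on all contours used below, locally uniformly in $z,\la$. For $(z,\la)\in U_A$ and $F\in R^{\otimes l}$, set
\[
\langle F\rangle=\int_{\gamma_A^l}KF\,d^lt.
\]
We apply this functional to $V$-valued functions coordinatewise.

\begin{lemma}\label{trace}
Let $(z,\la)\in U_A$.

1. If $F\in R^{\otimes l}$ and $F\equiv0$, then $\langle F\rangle=0$.

2. If $F\in R^{\otimes(l-1)}$ and $P$ is a polynomial, then $\langle P(t-p)*F\rangle=\langle F*(Pu)\rangle$. In particular, $\langle D_{-p}F\rangle=0$.

3. The function $\Psi_W$ is holomorphic on $U_A$, and $\Psi_W=l!\,\langle\omega_l\rangle$ there.
\end{lemma}

\begin{proof}
1. By \eqref{exchange}, $KF$ is a sum of functions each of which is skew-symmetric in some pair $t_a,t_{a+1}$. All variables run over the same contour, so the integral is zero.

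2. In the integral of $K\,P(t_1-p)F(t_2,\dots,t_l)$, move the contour of $t_1$ from $\gamma_A$ to $\gamma_A+p$. By \eqref{no poles}, no pole is crossed. Substituting $t_1+p$ for $t_1$ and using \eqref{cyclic}, we get
\[
\int_{\gamma_A^l}K(t_2,\dots,t_l,t_1)\,F(t_2,\dots,t_l)\,P(t_1)u(t_1)\,d^lt=\langle F*(Pu)\rangle.
\]
The last claim is the case $P=t$.

3. The function $\langle\omega_l\rangle$ is holomorphic on the connected set $U_A$. So it suffices to prove the equality on the open subset where $\Real(z_j+\la_j)<0$ and $\Real(z_j-\la_j)>A$ for all $j$. This subset lies in $U_B$ for every $B\in[0,A]$. Thus the cycles $\gamma_B^l$ deform $\gamma_A^l$ to $(i\mathbb R)^l$ without meeting the poles, and the integral does not change. Since $K/\Delta$ is skew-symmetric, each of the $l!$ terms of $K\Sym^{rat}\eta_\bm$ is obtained from $K\eta_\bm$ by a permutation of the variables. Hence \eqref{Psi} equals $l!\,\langle\omega_l\rangle$.
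\end{proof}

\subsection{Proof of Theorem~\ref{Verma}}
Subtracting the cases $x=1$ and $x=0$ of Lemma~\ref{commutator}, we get $e\,\omega_l\equiv\omega_{l-1}*u-1*\omega_{l-1}$. By Lemma~\ref{trace} with $P=1$, the function $e\Psi_W$ vanishes on $U_0$, and hence identically.

For the second equation we may assume that $k\le l$ and $n\ge2$, since otherwise it is trivial. Let $H\subset\C^{2n}$ be the hyperplane \eqref{res}, on which $\nu+k+1=-p$. At the points of $H\cap U_A$, Lemmas~\ref{power} and~\ref{trace} give
\begin{equation}\label{zero}
e(z)^k\Psi_W=l!\,\langle e(z)^k\omega_l\rangle=l!\,\langle D_{-p}F\rangle=0.
\end{equation}

The set $H\cap U_A$ is non-empty for large $A$. To see this, write $H$ as $2\La=c$ and take $A>1+|c|/n$. Since $n\ge2$, there are real numbers $y_1,\dots,y_n$ with $|y_j|>A/\varepsilon$ and $\sum y_j=-\Imag c$. The point given by
\[
z_j+\la_j=1+(\Real c)/n,\qquad z_j-\la_j=1+iy_j
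\]
lies in $H\cap U_A$.

Consequently, the polar set of $\Psi_W$ meets $H$ in a proper analytic subset, and the complement of this subset in $H$ is connected. On the complement, $e(z)^k\Psi_W$ is holomorphic, and by \eqref{zero} it vanishes on a non-empty open set. So it vanishes at every point of $H$ at which $\Psi_W$ is holomorphic. \qed

\end{document}
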